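# A flow approach to ex post implementation with lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ex post implementation with transfers, interdependent values, and multi-dimensional signals. Jehiel, Meyer-ter-Vehn, Moldovanu, and Zame (2006) showed that, for generic valuations, every implementable deterministic rule is constant. We determine when this remains true for rules that randomize. If agent $i$'s signal has dimension $d_i\ge2$, generic analytic valuations admit only constant rules if and only if there are at most $\sum_i(d_i-1)$ alternatives. With more alternatives, nearly efficient rules are strictly implementable on open sets of valuations. The same threshold applies to smooth valuations, except possibly at one number of alternatives. The proofs use a dual problem of Beckmann's type and a count of the degrees of freedom in its flows.

## 1 Introduction

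Ex post implementation requires truthful reporting to be optimal whatever the other agents have observed. It frees the designer from assumptions about beliefs. Under private values, the Vickrey–Clarke–Groves mechanism implements the efficient outcome in this sense. Under interdependent values and multi-dimensional signals, Jehiel, Meyer-ter-Vehn, Moldovanu, and Zame (2006), henceforth JMMZ, proved that generically no nonconstant deterministic rule is implementable. Their proof examines the boundary between regions where different alternatives are chosen. A rule that varies probabilities continuously has no such boundary. To our knowledge, it has remained open whether the impossibility covers these rules.

We show that the answer depends on the number of alternatives. Let there be $k+1$ alternatives, let agent $i$ have a signal of dimension $d_i\geq2$, and put
$$N=\sum_i(d_i-1).$$
If $k<N$, the impossibility extends to all randomized rules. If $k\ge N$, it fails.

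Our approach comes from Kolesnikov, Sandomirskiy, Tsyvinski, and Zimin (2022). They dualize the incentive constraints of an auction by vector fields with prescribed divergence, as in the continuous transportation model of Beckmann (1952), and interpret these fields as virtual valuations. We give each agent a flow $c_i$ that moves her own signal and has no sources or sinks. Moving signals changes values, so the flows generate a virtual valuation $V_c$ for each alternative. No implementable rule can achieve a higher value of a linear objective $f$ than
$$\inf_{c:\ \operatorname{div}_ic_i=0}\ \int\Phi\big(f+V_c\big)\,ds,$$
where $\Phi$ selects the best alternative pointwise. A rule is therefore forced to be constant when virtual valuations can cancel every objective with zero mean.

**Applications.** In the smallest setting of JMMZ, with two agents and two-dimensional signals, lotteries are generically useless with two alternatives but not with three. With three alternatives, almost every linear private-value environment has a neighborhood in which a nearly efficient rule is exactly implementable. Thus the collapse of welfare under arbitrarily small interdependence can be a consequence of determinism alone.

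**Few alternatives versus many alternatives.** A divergence-free flow of agent $i$ has $d_i-1$ free components, so the flows have $N$ in total. A virtual valuation has $k$ components. For $k<N$ one expects flows to generate every virtual valuation with zero mean. For $k>N$ one expects a flow to be determined by its virtual valuation, which makes the primal equations solvable. This count is not a proof. Its first prediction is false under private values, and a rule may use fewer than $k$ degrees of freedom. We make it rigorous by treating the valuations as differential indeterminates.

### Related literature

Ex post implementation is central to robust mechanism design (Bergemann and Morris, 2005). Dasgupta and Maskin (2000) obtain efficiency for one-dimensional signals under single crossing. Jehiel and Moldovanu (2001) show that efficiency generically fails for multi-dimensional signals, using the integrability condition that also underlies our analysis.

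The closest work is JMMZ. Known ways around their theorem restrict the environment to private goods (Bikhchandani, 2006) or change the implementation concept (Meyer-ter-Vehn and Morris, 2011). We do neither. Feng, Niemeyer, and Wu (2023) prove a counterpart without transfers, also for deterministic rules. In Bayesian implementation with independent atomless types, randomization is redundant under broad conditions (Chen, He, Li, and Sun, 2019). Our results show that ex post implementation is different.

Transport and flow duals for private-value auctions were developed by Daskalakis, Deckelbaum, and Tzamos (2017), Cai, Devanur, and Weinberg (2021), and Kolesnikov et al. (2022). Jiang, Parkes, and Wang (2026) compute dual certificates for multi-bidder auctions. These papers bound revenue, whereas we use flows to decide whether any nonconstant rule exists.

Several of our tools are borrowed. The principle that a generic underdetermined linear differential operator has a differential right inverse is due to Gromov (1986, §2.3.8). Our coefficients have a special gradient structure, so we prove the versions we need. The analytic existence proof uses the Banach-algebra method for Goursat problems, as in Wagschal (1979). The three-alternative case leads to the ultrahyperbolic equation of John (1938), which we treat by a multiplier estimate of the kind in Hörmander (1955). The rule that we perturb is a version of the logit Groves mechanism of Huang and Kannan (2012).

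## 2 Model

There are $n\ge2$ agents. Agent $i$ observes a signal $s_i\in S_i=[-1,1]^{d_i}$, where $d_i\ge2$. Write
$$S=\prod_iS_i,\qquad D=\sum_id_i,\qquad N=D-n.$$
Let $I_i\subset\{1,\dots,D\}$ be the set of coordinates observed by $i$. The gradient and divergence in these coordinates are $\nabla_i$ and $\operatorname{div}_i$.

The alternatives are $0,1,\dots,k$, where $k\ge1$. Agent $i$'s valuation is a $C^1$ map $v_i:S\to\mathbb R^k$. Its component $v_i^a(s)$ is her value for alternative $a$ minus her value for alternative $0$. This normalization does not affect incentives. The set of lotteries is
$$\mathcal L=\Big\{x\in\mathbb R_+^k:\ \sum_ax_a\le1\Big\}.$$

A *mechanism* consists of a measurable rule $x:S\to\mathcal L$ and payments $t_i:S\to\mathbb R$. It is *ex post incentive-compatible* if, for all $i$, $s$, and $s'=(s_i',s_{-i})$,
$$x(s)\cdot v_i(s)-t_i(s)\ \ge\ x(s')\cdot v_i(s)-t_i(s').\tag{1}$$
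The rule $x$ is then *implementable*. It is *strictly* implementable if the inequality is strict whenever $s_i'\ne s_i$.

Put $\Phi(z)=\max\{0,z_1,\dots,z_k\}$. A rule is *$\varepsilon$-efficient* if
$$x(s)\cdot\sum_iv_i(s)>\Phi\Big(\sum_iv_i(s)\Big)-\varepsilon\qquad\text{for all }s\in S.$$

**Definition 1.** A valuation profile $v$ is *rigid* if every implementable rule is constant almost everywhere.

We use three spaces of valuation profiles:

- $C^r$, for $1\le r\le\infty$;
- $\mathcal O$, the profiles given by everywhere convergent real power series $\sum_\gamma v_\gamma s^\gamma$, with the norms $\sum_\gamma|v_\gamma|\rho^{|\gamma|}$, $\rho>0$;
- $\mathcal P_R$, the polynomial profiles of degree at most $R$, with Lebesgue measure.

The spaces $C^r$ and $\mathcal O$ are completely metrizable, and polynomials are dense in them. A set is *residual* if it contains a dense countable intersection of open sets.

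## 3 Envelope representation

Let $M_i(s)$ be the $d_i\times k$ matrix with entries $\partial_pv_i^a(s)$, $p\in I_i$. Let $U_i=x\cdot v_i-t_i$ be agent $i$'s utility. The envelope equations are
$$\nabla_iU_i=M_ix,\qquad i=1,\dots,n.\tag{2}$$

**Proposition 1.**

*(a) In an ex post incentive-compatible mechanism, for every $i$ and $s_{-i}$, the function $U_i(\cdot,s_{-i})$ is Lipschitz and satisfies (2) for almost every $s_i$.*

*(b) Suppose that $x:S\to\mathcal L$ is $C^1$, each $U_i$ is $C^1$ in $s_i$, and (2) holds. Suppose also that*
$$\partial_hx(s)\cdot\partial_hv_i(s_i',s_{-i})>0\tag{3}$$
*for all $i$, $s$, $s_i'$, and unit directions $h\in\mathbb R^{d_i}$. Then $x$ is strictly implementable with payments $t_i=x\cdot v_i-U_i$.*

This is a standard envelope argument, included in Appendix B. Condition (3) survives small $C^1$ perturbations of $x$ and $v$. The difficulty lies in the equalities (2), which the same $x$ must satisfy for all agents.

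## 4 Duality

A *flow* is a collection $c=(c_i)$ of smooth vector fields $c_i:S\to\mathbb R^{d_i}$, compactly supported in the interior of $S$, with $\operatorname{div}_ic_i=0$. Its *virtual valuation* is
$$V_c=\sum_iM_i^{\top}c_i:\ S\to\mathbb R^k.$$
Let $\mathcal X(v)$ be the set of $x\in L^\infty(S;\mathcal L)$ such that $\int x\cdot V_c\,ds=0$ for every flow $c$. This set contains the constant rules.

**Beckmann's problem.** *Given an objective $f\in L^1(S;\mathbb R^k)$, find*
$$\operatorname{Beck}(f;v)=\inf_{\text{flows }c}\int_S\Phi(f+V_c)\,ds.$$

**Proposition 2.** *Every implementable rule belongs to $\mathcal X(v)$, and*
$$\max_{x\in\mathcal X(v)}\int_Sx\cdot f\,ds=\operatorname{Beck}(f;v).$$

The proof is in Appendix C. When there are few alternatives, flows generically rule out every nonconstant element of $\mathcal X(v)$.

**Theorem 1.** *Suppose that $k<N$. Rigid profiles form a residual subset of $\mathcal O$ and of $C^r$ for every $1\le r\le\infty$. For every sufficiently large $R$, almost every profile in $\mathcal P_R$ is rigid.*

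### 4.1 Flows as certificates

Theorem 1 is proved in Appendix C in three steps.

First, we find a nonzero polynomial $\Theta$ in the derivatives of $v$ with the following property. Wherever $\Theta[v]\ne0$, flows generate all partial derivatives of test functions as virtual valuations. A rule must be locally constant there. No regularity of the rule is needed, because all derivatives fall on the flows.

Second, we exclude jumps across the hypersurface $\Theta[v]=0$. This step resembles the argument of JMMZ, but it must cover all pairs of lotteries at once.

Third, we pass from polynomial valuations to a residual set. Here strong duality is useful. A flow that nearly cancels an objective at $v$ also nearly cancels it at nearby valuations.

### 4.2 Existence

Now let $k\ge N$. Consider linear private values
$$v_i^0(s)=(M_i^0)^{\top}s_i.$$
Call $v^0$ *regular* if each $M_i^0$ has rank $d_i$ and the $N\times k$ matrix obtained by deleting the first row of each $M_i^0$ and stacking the results has rank $N$. Since $d_i\le N\le k$, almost every linear private-value profile is regular.

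Let $\mathcal G_\varepsilon$ be the set of profiles that admit a continuous, strictly implementable, $\varepsilon$-efficient rule. Such a rule is injective in each agent's own signal, so these profiles are not rigid.

**Theorem 2.** *Suppose that $k\ge N$, that $v^0$ is regular, and that $\varepsilon>0$.*

1. *The set $\mathcal G_\varepsilon$ contains a neighborhood of $v^0$ in $\mathcal O$.*
2. *If $k>N$, then for all sufficiently large $r$, including $r=\infty$, every $C^r$-neighborhood of $v^0$ contains a nonempty $C^r$-open subset of $\mathcal G_\varepsilon$.*
3. *If $n=d_1=d_2=k=2$, then for all sufficiently large $r$, including $r=\infty$, the set $\mathcal G_\varepsilon$ contains a $C^r$-neighborhood of $v^0$.*

The proof is in Appendix D. We start from a smoothed Groves rule and correct it so that (2) holds exactly after the valuations are perturbed. For part 2, the correction comes from the dual problem. Generically the only flow with zero virtual valuation is the zero flow, and the transpose of the identity certifying this solves the envelope equations.

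An open neighborhood of $v^0$ in $\mathcal O$ meets each $\mathcal P_R$, $R\geq1$, in a nonempty open set. The two theorems therefore give the threshold.

**Corollary 1.** *The following statements are equivalent:*

- *the number of alternatives is at most $\sum_i(d_i-1)$;*
- *rigid profiles are residual in $\mathcal O$;*
- *for all sufficiently large $R$, almost every profile in $\mathcal P_R$ is rigid.*

Our results leave one case undecided: genericity in $C^r$ when $k=N$, outside the setting of part 3. Theorem 2 also gives existence only on open sets. It does not assert existence for generic valuations.

## 5 Examples and applications

### 5.1 Two agents with two-dimensional signals

Here $N=2$, and the classification is complete for sufficiently smooth valuations as well. With two alternatives, generic profiles are rigid. With three or more, an open set of profiles admits nearly efficient, strictly implementable rules.

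With five alternatives, a nonconstant rule can be written down. Let $v$ be $C^2$-close to
$$v_1^0=(s_1,0,0),\qquad v_2^0=(0,0,s_2)\qquad(s_1,s_2\in\mathbb R^2).$$
The $4\times4$ matrix $M(s)$ obtained by stacking $M_1(s)$ and $M_2(s)$ is close to the identity. For an interior lottery $\bar x$ and small $\eta>0$, put
$$x(s)=\bar x+\eta M(s)^{-1}s,\qquad U_i(s)=\bar x\cdot v_i(s)+\tfrac\eta2|s_i|^2.$$
Then (2) holds identically and (3) holds by continuity. Thus $x$ is strictly implementable for every such $v$. Reaching the sharp threshold is harder because, for $k<D$, equations (2) cannot be solved by inverting a matrix.

### 5.2 Welfare near private values

Fix a prior with a density. If $k<N$, then for generic valuations no ex post incentive-compatible mechanism has higher expected welfare than the best fixed alternative. This remains true arbitrarily close to private values.

If $k\ge N$, Theorem 2 shows that the smallest attainable welfare loss tends to zero as $v$ approaches a regular $v^0$ in $\mathcal O$. With $n$ agents and two-dimensional signals, the change occurs between $n$ and $n+1$ alternatives.

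## References

Beckmann, M. (1952). A continuous model of transportation. *Econometrica* 20.

Bergemann, D., and S. Morris (2005). Robust mechanism design. *Econometrica* 73.

Bikhchandani, S. (2006). Ex post implementation in environments with private goods. *Theoretical Economics* 1.

Bochnak, J., M. Coste, and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Cai, Y., N. Devanur, and S. M. Weinberg (2021). A duality-based unified approach to Bayesian mechanism design. *SIAM Journal on Computing* 50.

Chen, Y.-C., W. He, J. Li, and Y. Sun (2019). Equivalence of stochastic and deterministic mechanisms. *Econometrica* 87.

Dasgupta, P., and E. Maskin (2000). Efficient auctions. *Quarterly Journal of Economics* 115.

Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017). Strong duality for a multiple-good monopolist. *Econometrica* 85.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39.

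Feng, T., A. Niemeyer, and Q. Wu (2023). The limits of ex post implementation without transfers. *Theoretical Economics* 18.

Gromov, M. (1986). *Partial Differential Relations*. Springer.

Hörmander, L. (1955). On the theory of general partial differential operators. *Acta Mathematica* 94.

Huang, Z., and S. Kannan (2012). The exponential mechanism for social welfare: private, truthful, and nearly optimal. *FOCS*.

Jehiel, P., M. Meyer-ter-Vehn, B. Moldovanu, and W. Zame (2006). The limits of ex post implementation. *Econometrica* 74.

Jehiel, P., and B. Moldovanu (2001). Efficient design with interdependent valuations. *Econometrica* 69.

Jiang, Y., D. Parkes, and T. Wang (2026). Duality for optimal multi-item, multi-bidder auction design: revenue certificates through deep learning. arXiv:2606.10112.

John, F. (1938). The ultrahyperbolic differential equation with four independent variables. *Duke Mathematical Journal* 4.

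Kolchin, E. (1973). *Differential Algebra and Algebraic Groups*. Academic Press.

Kolesnikov, A., F. Sandomirskiy, A. Tsyvinski, and A. Zimin (2022). Beckmann's approach to multi-item multi-bidder auctions. arXiv:2203.06837.

Meyer-ter-Vehn, M., and S. Morris (2011). The robustness of robust implementation. *Journal of Economic Theory* 146.

Wagschal, C. (1979). Le problème de Goursat non linéaire. *Journal de Mathématiques Pures et Appliquées* 58.

## A Differential algebra basics

A *differential field* here is a field containing $\mathbb R$, with commuting derivations $\partial_1,\dots,\partial_D$ that vanish on $\mathbb R$. Write $K\langle z\rangle$ for the differential field generated by $K$ and $z$.

An element is *differentially algebraic* over $K$ if its derivatives of all orders are algebraically dependent over $K$. This holds, in particular, if it solves a nontrivial linear differential equation with coefficients and right-hand side in $K$. The *differential transcendence degree* $\operatorname{td}(G/K)$ is the largest size of a family in $G$ whose derivatives are all algebraically independent over $K$.

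We use two facts (Kolchin, 1973, Chapter II).

- **(A1)** If $\mathbb R\subset K\subset G$, then $\operatorname{td}(G/\mathbb R)=\operatorname{td}(G/K)+\operatorname{td}(K/\mathbb R)$.
- **(A2)** If $G$ is generated over $K$ by $z_1,\dots,z_m$ and by elements differentially algebraic over $K\langle z_1,\dots,z_m\rangle$, then $\operatorname{td}(G/K)\le m$.

Let $F$ be the field of rational functions in independent indeterminates $\partial^\alpha v_i^a$. Then $\operatorname{td}(F/\mathbb R)=nk$. For a finite tuple $z$ in an extension of $F$, put $K=\mathbb R\langle z\rangle$ and $G=F\langle z\rangle$. By (A1),
$$nk\le\operatorname{td}(K/\mathbb R)+\operatorname{td}(G/K).\tag{4}$$

A *differential polynomial* $\Theta$ is a real polynomial in finitely many $\partial^\alpha v_i^a$. Substituting a smooth profile gives a function $\Theta[v]$.

**Lemma 1.** *Let $E_j(z)$ and $\lambda_m(z)$ be finitely many homogeneous linear differential expressions in $z$, whose coefficients are differential polynomials. Suppose that in every differential field extension of $F$, the equations $E_j(z)=0$ imply $\lambda_m(z)=0$ for all $m$. Then there are differential polynomials $\Theta\ne0$ and $Q_{mj\beta}$ such that, identically,*
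$$\Theta\,\lambda_m(z)=\sum_{j,\beta}Q_{mj\beta}\,\partial^\beta E_j(z),$$
*where the sums are finite.*

*Proof.* In the polynomial ring over $F$ in the derivatives of $z$, consider the ideal generated by all $\partial^\beta E_j$. It is closed under differentiation. It is generated by linear forms, so it is prime and its linear elements are exactly their $F$-span. The fraction field of the quotient is a differential extension of $F$ in which $z$ solves the equations. Hence each $\lambda_m$ lies in this span. Clear denominators. ∎

## B Proof of Proposition 1 (envelope representation)

(a) Fix $s_{-i}$. By (1),
$$U_i(s)=\max_{s_i'}\big[x(s_i',s_{-i})\cdot v_i(s)-t_i(s_i',s_{-i})\big].$$
The functions in brackets are uniformly Lipschitz in $s_i$, so $U_i$ is Lipschitz in $s_i$. The function $U_i(\cdot,s_{-i})-x(s)\cdot v_i(\cdot,s_{-i})$ is minimized at $s_i$. This gives (2) at every interior point of differentiability.

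(b) Put $s(\tau)=(s_i+\tau h,s_{-i})$. The payoff from reporting $s_i+\tau h$ at the true profile $s$ is
$$g(\tau)=U_i(s(\tau))+x(s(\tau))\cdot\big(v_i(s)-v_i(s(\tau))\big).$$
By (2) and (3), for $\tau>0$,
$$g'(\tau)=-\int_0^\tau\partial_hx(s(\tau))\cdot\partial_hv_i(s(\tau'))\,d\tau'<0.$$
Thus every misreport is strictly worse. ∎

## C Duality and proofs

### C.1 Proof of Proposition 2

Let $x$ be implementable and let $c$ be a flow. For each $i$ and $s_{-i}$, Proposition 1 gives
$$\int c_i\cdot M_ix\,ds_i=\int c_i\cdot\nabla_iU_i\,ds_i=-\int U_i\operatorname{div}_ic_i\,ds_i=0.$$
Integrating over $s_{-i}$ and summing over $i$ shows that $x\in\mathcal X(v)$.

The set $L^\infty(S;\mathcal L)$ is convex and weak* compact. The function $\int x\cdot(f+V_c)$ is continuous in $x$ and affine in each of $x$ and $c$. By the minimax theorem (Fan, 1953), the maximum over $x$ and the infimum over $c$ can be interchanged. The infimum over $c$ is $\int x\cdot f$ on $\mathcal X(v)$ and $-\infty$ elsewhere. The maximum over $x$ is $\int\Phi(f+V_c)$. ∎

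### C.2 Local certificates

For smooth $v$ and $p,q\in I_i$, put
$$E_{pq}(x)=\partial_px\cdot\partial_qv_i-\partial_qx\cdot\partial_pv_i.$$
For a test function $\varphi$, the field $c_i=(\partial_p\varphi)e_q-(\partial_q\varphi)e_p$, with all other components zero, is a flow. Integration by parts gives
$$\int\varphi\,E_{pq}(x)=-\int x\cdot V_c.\tag{5}$$
Hence every $x\in\mathcal X(v)$ satisfies $E_{pq}(x)=0$ in the sense of distributions.

**Lemma 2.** *If $k<N$, there is a nonzero differential polynomial $\Theta$ with the following property. Let $v$ be smooth and let $\psi$ be a test function supported in the interior of $S$ and in $\{\Theta[v]\ne0\}$. Then, for all $p$ and $a$, the field $(\partial_p\psi)e_a$ is the virtual valuation of a flow.*

*Proof.* Let $x$ solve all equations $E_{pq}(x)=0$ in a differential extension of $F$. We claim that every $\partial_px_a$ is zero. Suppose not. Put $K=\mathbb R\langle x\rangle$ and $G=F\langle x\rangle$. Let $\kappa_i$ be the rank over $K$ of the vectors $\nabla_ix_1,\dots,\nabla_ix_k$, and put $\sigma_i=\min\{\kappa_i,d_i-1\}$.

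**Step 1.** We show that
$$\operatorname{td}(G/K)\le nk-\sum_i\sigma_i.\tag{6}$$
Fix $i$ and write $d=d_i$. Relabel the alternatives so that $\nabla_ix_1,\dots,\nabla_ix_{\kappa_i}$ are independent, and complete them to a basis of $K^d$. The dual basis defines nonzero operators $X_1,\dots,X_d$, each a $K$-linear combination of the $\partial_p$, $p\in I_i$. They satisfy $X_bx_a=\mathbf 1_{a=b}$ for $a\le\kappa_i$. By bilinearity, the equations imply
$$X_bx\cdot X_dv_i-X_dx\cdot X_bv_i=0.$$
Take $b\le\sigma_i$. For $a\le\sigma_i$ we have $X_dx_a=0$, since $a<d$. The equation therefore expresses $X_dv_i^b$ as an element of $K\langle v_i^a:a>\sigma_i\rangle$. So $v_i^1,\dots,v_i^{\sigma_i}$ are differentially algebraic over this field. Doing this for each agent and applying (A2) gives (6).

**Step 2.** We have $\operatorname{td}(K/\mathbb R)\le k$. We show that also
$$\operatorname{td}(K/\mathbb R)\le\kappa_i\qquad\text{whenever }\kappa_i<d_i.\tag{7}$$
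With the same labeling, put $K_0=\mathbb R\langle x_1,\dots,x_{\kappa_i}\rangle$. Some nonzero $\xi\in K_0^{d_i}$ annihilates $\nabla_ix_1,\dots,\nabla_ix_{\kappa_i}$. These vectors span all the $\nabla_ix_a$, so $\xi\cdot\nabla_ix_a=0$ for every $a$. Each $x_a$ is thus differentially algebraic over $K_0$, and (A2) gives (7).

**Step 3.** By (4) and (6), $\sum_i\sigma_i\le\operatorname{td}(K/\mathbb R)$. Each of the following cases is contradictory.

- If $\kappa_i=d_i$ for all $i$, the inequality gives $N\le k$.
- If some $\kappa_i=0$, its right side is zero by (7). Its left side is positive, because some derivative of $x$ is nonzero.
- Otherwise all $\kappa_j\ge1$ and some $\kappa_i<d_i$. The right side is at most $\kappa_i$. Since $n\ge2$ and all $d_j\ge2$, the left side is at least $\kappa_i+1$.

This proves the claim.

**Step 4.** Lemma 1 gives $\Theta\ne0$ such that each $\Theta\,\partial_px_a$ is a combination of derivatives of the expressions $E_{p'q'}(x)$. Substitute the smooth profile $v$ and an arbitrary smooth function $x$. Multiply by $\psi/\Theta[v]$ and integrate by parts. This gives
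$$-\int x_a\,\partial_p\psi=\sum_{p',q'}\int\varphi_{p'q'}E_{p'q'}(x),$$
with test functions $\varphi_{p'q'}$ that do not depend on $x$. By (5), the right side is $-\int x\cdot V_c$ for a flow $c$. Since $x$ is arbitrary, $V_c=(\partial_p\psi)e_a$. ∎

### C.3 Jumps

A *wall* for $v$ consists of a vector $w\in\mathbb R^k\setminus\{0\}$ and a nonempty piece $H$ of smooth hypersurface, with normal $\nu$, such that
$$\nu_p\,\partial_q(w\cdot v_i)-\nu_q\,\partial_p(w\cdot v_i)=0\quad\text{on }H\tag{8}$$
for all $i$ and $p,q\in I_i$.

**Lemma 3.** *For all sufficiently large $R$, almost every $v\in\mathcal P_R$ has no wall.*

*Proof.* Let $(w,H)$ be a wall, and write $\nu_{(i)}$ for the part of $\nu$ in agent $i$'s coordinates. There are two cases.

- **Case A.** At some point $z\in H$, the vector $\nu_{(i)}$ is nonzero for at least two agents. Select two of them.
- **Case B.** At every point exactly one $\nu_{(i)}$ is nonzero. Fix $z\in H$ and select that agent. By continuity, she is the same agent near $z$.

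Near $z$, write $H$ as a graph $s_m=g(s_{-m})$ and take $\nu=e_m-\nabla g$. In Case B, the function $g$ depends only on the selected agent's other coordinates, of which there are at most $D-3$.

For each selected agent $i$, choose distinct $p,q\in I_i$ with $\nu_p(z)\ne0$. The vector field $Y_i=\nu_p\partial_q-\nu_q\partial_p$ is tangent to $H$ and nonzero at $z$. By (8), the function $Y_i(w\cdot v_i)$ vanishes on $H$.

Fix $\ell\le R$, and let $b_\ell=\binom{\ell+D-1}{D-1}$ be the number of Taylor coefficients of order at most $\ell$ in $D-1$ variables. The vanishing of $Y_i(w\cdot v_i)|_H$ through order $\ell-1$ at $z$ imposes $b_{\ell-1}$ linear conditions on $v_i$.

These conditions are independent. Since $w\ne0$, the Taylor polynomial of order $\ell$ of $(w\cdot v_i)|_H$ is arbitrary. Moreover, $Y_i$ is a coordinate derivative in suitable local coordinates on $H$. Conditions for different agents concern different $v_i$.

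The conditions depend smoothly on a parameter $\theta$, consisting of $w$, $z$, and the derivatives of $g$ of orders $1,\dots,\ell$. It ranges over an open subset of a Euclidean space. The counts are as follows.

| Case | Dimension of $\theta$, at most | Independent conditions |
|---|---|---|
| A | $k+D+b_\ell$ | $2b_{\ell-1}$ |
| B | $k+D+\binom{\ell+D-3}{D-3}$ | $b_{\ell-1}$ |

For large $\ell$, the conditions outnumber the parameters in both cases. Fix such an $\ell$ and let $R\ge\ell$. The pairs $(\theta,v)$ satisfying the conditions form a vector bundle over the parameter set, of total dimension less than $\dim\mathcal P_R$. Its projection to $\mathcal P_R$ has measure zero. There are only finitely many choices of agents and coordinates. ∎

### C.4 Proof of Theorem 1

**Step 1. Polynomial profiles.** Take $R$ large enough for Lemma 3 and at least the order of $\Theta$. Almost every $v\in\mathcal P_R$ has no wall and satisfies $\Theta[v](0)\ne0$. Fix such a $v$ and let $x\in\mathcal X(v)$.

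By Lemma 2, the distributional derivatives of $x$ vanish off the proper algebraic set $Z=\{\Theta[v]=0\}$. So $x$ agrees almost everywhere with a locally constant function on $\operatorname{int}S\setminus Z$.

There is an algebraic set $Z'\subset Z$ of dimension at most $D-2$ such that $Z\setminus Z'$ is a smooth hypersurface or is empty (Bochnak, Coste, and Roy, 1998, §3.3). Near an interior point of $S$ lying on $Z\setminus Z'$, the function $x$ is constant on each side of the hypersurface. Let $w$ be the difference between the two values. Then $\partial_px$ equals $w\nu_p$ times surface measure, where $\nu$ is the unit normal. The equations $E_{pq}(x)=0$ become (8). Since $v$ has no wall, $w=0$.

Thus $x$ is locally constant, up to a null set, on $\operatorname{int}S\setminus Z'$. This set is connected because $Z'$ has codimension at least two. Hence $\mathcal X(v)$ consists of constants, and $v$ is rigid.

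**Step 2. Residuality.** Let $\mathcal F$ be the countable family of objectives $\pm(s^\gamma-\overline{s^\gamma})e_a$, where the bar denotes the mean over $S$. Constant rules give each of these objectives the value zero. By Proposition 2, $\operatorname{Beck}(f;v)\ge0$ for $f\in\mathcal F$. Since polynomials are dense in $L^1(S)$, equality holds for every $f\in\mathcal F$ if and only if $\mathcal X(v)$ consists of constants.

For a fixed flow, $\int\Phi(f+V_c)$ is continuous in $v\in C^1$. Therefore each set $\{v:\operatorname{Beck}(f;v)<1/m\}$ is open in $C^r$ and in $\mathcal O$. The intersection of these sets over $f\in\mathcal F$ and $m\ge1$ consists of rigid profiles. By Step 1, it contains almost every element of $\mathcal P_R$ for all large $R$, so it is dense. ∎

## D Proof of Theorem 2 (existence)

Call a $C^1$ rule *good for $v$* if it takes values in the interior of $\mathcal L$, satisfies (3), and is $\varepsilon$-efficient. By compactness, goodness is open in the $C^1$ topology on pairs $(v,x)$. Define
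$$L_v(U,x)=(\nabla_iU_i-M_ix)_{i=1}^n.$$
By Proposition 1, a solution of $L_v(U,x)=0$ with $x$ good shows that $v\in\mathcal G_\varepsilon$.

### D.1 The initial rule

Consider $\Psi_T(y)=T\log(1+\sum_ae^{y_a/T})$. Its gradient is an interior lottery, its Hessian is positive definite, and
$$y\cdot\nabla\Psi_T(y)\ge\Phi(y)-T\log(k+1).$$
Choose $T$ with $T\log(k+1)<\varepsilon$. Let $\Psi$ be a polynomial sufficiently close to $\Psi_T$ in $C^2$ on a ball containing the range of $\sum_iv_i^0$. Put
$$U_i^0=\Psi\Big(\sum_jv_j^0\Big),\qquad x^0=\nabla\Psi\Big(\sum_jv_j^0\Big).$$
These are polynomials, and $L_{v^0}(U^0,x^0)=0$. With $y=(M_i^0)^{\top}h\neq0$, the left side of (3) is $y^{\top}(\nabla^2\Psi)y>0$. Hence $x^0$ is good for $v^0$.

### D.2 Analytic valuations

Call the first coordinate of each agent *leading*, and denote it by $p_i$. Fix $\Lambda\ge1$. Put $\rho_p=2D$ for leading coordinates and $\rho_p=2D\Lambda$ for the others. Let $\mathcal A$ be the Banach space of power series with norm
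$$\|f\|=\sum_\gamma|f_\gamma|\,\omega(\gamma),\qquad\omega(\gamma)=\frac{\gamma!}{|\gamma|!}\prod_p\rho_p^{\gamma_p}.$$

Vandermonde's identity gives $\omega(\gamma+\delta)\le\omega(\gamma)\omega(\delta)$, so $\mathcal A$ is a Banach algebra. Since $\omega(\gamma)\ge2^{|\gamma|}$, its norm controls every derivative on $S$. The entries of $M_i$, as elements of $\mathcal A$, depend continuously on $v\in\mathcal O$.

Let $J_p$ be integration in $s_p$ from zero. For leading $p$ and nonleading $q$,
$$\|J_pf\|\le\rho_p\|f\|,\qquad\|J_p(f\,\partial_qW)\|\le\Lambda^{-1}\|f\|\,\|W\|.\tag{9}$$
It suffices to check monomials. The first bound follows from $\|J_ps^\gamma\|=\rho_p\,\omega(\gamma)/(|\gamma|+1)$. For the second, take $f=s^\delta$ and $W=s^\gamma$ with $\gamma_q\ge1$, and put $\beta=\gamma+\delta$. Then
$$\|J_p(f\,\partial_qW)\|=\frac{\gamma_q}{\beta_p+1}\,\omega(\beta+e_p-e_q)=\frac{\gamma_q}{\beta_q}\,\frac{\rho_p}{\rho_q}\,\omega(\beta)\le\Lambda^{-1}\omega(\gamma)\omega(\delta).$$

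Let $m_i$ be the first row of $M_i$, and let $B$ be the $N\times k$ matrix of all remaining rows. By regularity, its value $B^0$ at $v^0$ has a constant right inverse $\Gamma$. For $v$ near $v^0$, the matrix $B^+=\Gamma(B\Gamma)^{-1}$ is a right inverse of $B$ with entries in $\mathcal A$, continuous in $v$.

We solve $L_v(W,y)=g$ for $g\in\mathcal A^D$. Let $g'$ be the vector of nonleading components of $g$. Let $\nabla'W$ be the vector of derivatives $\partial_qW_i$ with $q\in I_i$ nonleading. The choice
$$y=B^+(\nabla'W-g')$$
solves the nonleading equations. The leading ones hold if
$$W_i=J_{p_i}\big(m_iB^+\nabla'W\big)+J_{p_i}\big(g_{p_i}-m_iB^+g'\big).\tag{10}$$

At $v^0$, the entries of $m_iB^+$ are constants independent of $\Lambda$. By (9), we can choose $\Lambda$ so that the first term in (10) is an operator of norm at most $1/3$ on $\mathcal A^n$, with the maximum norm. Its norm is at most $1/2$ throughout a neighborhood of $v^0$. There (10) has a solution with $\|W\|\le C\|g\|$, and consequently $\|y\|_{C^1}\le C'\|g\|$.

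Take $g=-L_v(U^0,x^0)$, which tends to zero in $\mathcal A^D$ as $v\to v^0$. The pair $(U^0+W,x^0+y)$ solves (2), and its rule is good for $v$ near $v^0$. This proves part 1, with a solution that is smooth on $S$. ∎

### D.3 Smooth valuations above the threshold

The formal adjoint of $L_v$ is
$$L_v^*c=-\big((\operatorname{div}_ic_i)_{i=1}^n,\ V_c\big).$$

**Lemma 4.** *If $k>N$, there are a nonzero differential polynomial $\Theta^*$ and a matrix differential operator $Q_v$, whose coefficients are differential polynomials, such that wherever $\Theta^*[v]\ne0$,*
$$L_v\,Q_v^*\big(g/\Theta^*[v]\big)=g.$$

*Proof.* Suppose that $c\ne0$ solves $L_v^*c=0$ in a differential extension of $F$. Put $K=\mathbb R\langle c\rangle$ and $G=F\langle c\rangle$.

The equation $\operatorname{div}_ic_i=0$ makes one component of $c_i$ differentially algebraic over the others. Hence $\operatorname{td}(K/\mathbb R)\le N$.

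Choose $i$ with $c_i\ne0$. The equation $V_c=0$ reads
$$c_i\cdot\nabla_iv_i^a=-\sum_{j\ne i}c_j\cdot\nabla_jv_j^a,\qquad a=1,\dots,k.$$
Thus each $v_i^a$ is differentially algebraic over $K\langle v_j:j\ne i\rangle$, and $\operatorname{td}(G/K)\le(n-1)k$. Now (4) gives $k\le N$, a contradiction.

Lemma 1 yields an identity $\Theta^*c=Q_vL_v^*c$. Divide by $\Theta^*$ and take formal adjoints. ∎

Let $\mathcal N\subset\mathcal O$ be an arbitrarily small open neighborhood of $v^0$ on which Appendix D.2 applies. Since $\Theta^*\ne0$, there is a polynomial profile $v^1$ with $\Theta^*[v^1](0)\ne0$ whose linear part belongs to $\mathcal N$. As $\eta\downarrow0$, the profiles
$$v^\eta(s)=\frac{v^1(\eta s)-v^1(0)}{\eta}$$
converge in $\mathcal O$ to this linear part. Fix $\eta$ so small that $v^\eta\in\mathcal N$ and $\Theta^*[v^1]$ does not vanish on $\eta S$. Appendix D.2 gives a smooth solution $(U^\eta,x^\eta)$ at $v^\eta$ with a good rule.

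Consider the change of variables
$$\tilde v(s)=v^1(0)+\eta v(s/\eta),\qquad\tilde U(s)=\eta U(s/\eta),\qquad\tilde x(s)=x(s/\eta).$$
It identifies equations (2) on $S$ with equations (2) on $\eta S$, and sends $v^\eta$ to $v^1$.

Lemma 4 therefore supplies right inverses $\mathcal R_v$ of $L_v$ for all $v$ in a $C^r$-neighborhood of $v^\eta$. They are differential operators of a fixed order, with coefficients involving a fixed number of derivatives of $v$. For $r$ large enough, they are uniformly bounded from $C^{r-1}$ to $C^1$. The pair
$$(U,x)=(U^\eta,x^\eta)-\mathcal R_vL_v(U^\eta,x^\eta)$$
solves (2) and converges in $C^1$ to $(U^\eta,x^\eta)$ as $v\to v^\eta$. Its rule is good for $v$ near $v^\eta$.

Since $\mathcal N$ was arbitrarily small, this proves part 2 for finite $r$. The case $r=\infty$ follows. ∎

### D.4 Smooth valuations with three alternatives

Let $n=d_1=d_2=k=2$. Near $v^0$, the matrices $M_1$ and $M_2$ are invertible. Given $U_1$, agent 1's equation determines $x=M_1^{-1}\nabla_1U_1$. A function $U_2$ satisfying agent 2's equation exists if $M_2x$ has zero curl in $s_2$. Writing $J$ for rotation by a right angle, this condition is
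$$PU_1:=\operatorname{div}_2(A\nabla_1U_1)=0,\qquad A=JM_2M_1^{-1}.$$

At $v^0$, the matrix $A=A_0$ is constant and invertible. The corresponding operator is $P_0=\operatorname{div}(\Omega\nabla)$, where
$$\Omega=\tfrac12\begin{pmatrix}0&A_0^{\top}\\A_0&0\end{pmatrix}$$
is symmetric, invertible, and traceless.

Fix an open ball $\mathcal B\supset S$. Extend $A-A_0$ to $\mathbb R^4$ with support in $\mathcal B$, using a bounded extension operator. Let $\delta$ be its $C^{r-1}$ norm, so $\delta\to0$ as $v\to v^0$. Write $P^*=P_0+E$. We claim that, for large $r$ and small $\delta$,
$$\|u\|_{H^{-5}}\le C\|P^*u\|_{H^{-6}}\qquad\text{for all }u\in C_c^\infty(\mathcal B).\tag{11}$$

Put $T=(1-\Delta)^{-3}$ and $w=Tu$. Then $w$ is a Schwartz function and $\|w\|_{H^1}=\|u\|_{H^{-5}}$. We have $s_pw=T(s_pu)+[s_p,T]u$. The function $u$ is supported in $\mathcal B$, and $[s_p,T]$ is a Fourier multiplier of order $-7$. Hence
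$$\|s_pw\|_{H^j}\le C\|w\|_{H^j},\qquad j=0,1.$$
Since $\|w\|_{L^2}^2=-2\langle s_pw,\partial_pw\rangle$, it follows that $\|w\|_{H^1}\le C\|\nabla w\|_{L^2}$. It also follows that the vector field $X=(\Omega s)\cdot\nabla$ satisfies $\|Xw\|_{L^2}\le C\|w\|_{H^1}$.

Integration by parts gives
$$\langle P_0w,Xw\rangle=-\|\Omega\nabla w\|_{L^2}^2+\frac{\operatorname{tr}\Omega}{2}\int\Omega\nabla w\cdot\nabla w=-\|\Omega\nabla w\|_{L^2}^2.$$
The same computation, applied to the symmetrized second-order part of $E$, gives
$$|\langle Ew,Xw\rangle|\le C\delta\|w\|_{H^1}^2.$$
Finally,
$$TP^*u=P_0w+Ew+T[E,T^{-1}]w.$$
The commutator is a differential operator of order at most seven. For large $r$, its norm from $H^1$ to $H^{-6}$ is at most $C\delta$. Pairing the last identity with $Xw$ therefore yields
$$\|w\|_{H^1}^2\le C\|P^*u\|_{H^{-6}}\|w\|_{H^1}+C\delta\|w\|_{H^1}^2.$$
This proves (11).

Take $g=-PU_1^0$. Since $P_0U_1^0=0$, the function $g$ is compactly supported and $\|g\|_{H^5}\le C\delta$. By (11), the functional $P^*u\mapsto\langle g,u\rangle$ is bounded in the $H^{-6}$ norm. The Hahn–Banach theorem gives $W\in H^6(\mathbb R^4)$ with $PW=g$ in $\mathcal B$ and $\|W\|_{H^6}\le C\delta$. By Sobolev embedding, $\|W\|_{C^2}\le C\delta$.

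Thus $U_1=U_1^0+W$ solves $PU_1=0$, and $x=M_1^{-1}\nabla_1U_1$ converges to $x^0$ in $C^1$ as $v\to v^0$. This rule satisfies (2) for both agents and is good for $v$ near $v^0$, which proves part 3. ∎
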